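\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\NE}{\overline{\mathrm{NE}}(X)}
\newcommand{\GV}{\mathsf{GV}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

\begin{document}

\title{On the genus of a curve in a given numerical class}
\author{Claude}
\date{Autonomous unpublished manuscript}

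\begin{abstract}
Let $X$ be a smooth projective variety of dimension at least $3$ and
arbitrary Picard number. Let $C\subset X$ be a closed subscheme of
dimension $1$, class $\beta$ and degree $d$. We prove that
$p_a(C)\leq \frac12c(\beta)+\kappa d$. Here $\kappa$ does not depend on
$C$, and, in the interior of the Mori cone, $c(\beta)$ is the largest
value of $B^2\cdot S$, where $S$ is a surface and $B$ is a nef class
with $\beta-B\cdot S$ pseudoeffective. The quadratic term is sharp on
every rational interior ray. In dimension $3$, near the rays for which
the extremal classes $B$ are ample, we obtain the sharp bound up to an
additive constant. This gives a Castelnuovo bound for the
Gopakumar--Vafa invariants of Calabi--Yau threefolds of any Picard
number, a problem raised by Liu.
\end{abstract}
\maketitle

\section{Introduction}

How large can the genus of a curve be, once its degree is given? In
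projective space this is the subject of the theory of Castelnuovo and
Halphen. On an arbitrary projective variety $X$ the degree has to be
replaced by the numerical class of the curve. In this form the question
arises in enumerative geometry: the answer tells in which genera the
Gopakumar--Vafa invariants $\GV_{g,\beta}$ of a Calabi--Yau threefold
must vanish, and these vanishings serve as boundary conditions in the
computation of Gromov--Witten invariants \cite{KKV}, \cite{LR}. For
this purpose one has to allow reducible and non reduced curves.

\smallskip
$\bullet$ We begin by recalling what is known.

\smallskip
A curve of degree $d$ in $\mathbb P^r$ has arithmetic genus
\begin{equation}\label{plane}
p_a(C):=1-\chi(\cO_C)\leq\binom{d-1}{2}
\end{equation}
(see \cite[Lemma 2.4]{DRS}). If $C$ is integral and lies on no surface
of degree $<s$, then $p_a(C)\leq \frac{d^2}{2s}+O(d)$, and the lower
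order terms can be made explicit \cite{GP}, \cite{Harris}, \cite{CCD}.

On a Calabi--Yau threefold of Picard number one, with ample generator
$H$, the {\it Castelnuovo bound conjecture} \cite[Conjecture 1.1]{Liu}
asserts that $\GV_{g,d}=0$ unless
\begin{equation}\label{conj}
g\leq \frac{d^2}{2H^3}+\frac d2+1.
\end{equation}
It follows from the Bayer--Macr\`i--Toda inequality, when the latter
holds \cite{LR}, \cite{AFKPS}. Liu \cite{Liu} found the sharp quadratic
term of the genus bound on every threefold of Picard number one. When
the Picard group is generated by a very ample class, Di Gennaro,
Rapagnetta and Sabatino found the sharp linear term \cite{DRS}, and then
proved \eqref{conj} in large degree for complete intersections
\cite{DRS2}. Li, Liu, Perry and Zhao \cite{LLPZ} proved \eqref{conj} up
to an explicit additive constant, for every Calabi--Yau threefold of
Picard number one.

All these results measure a curve by a single degree. In the last remark
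of \cite[\S1]{Liu}, Liu points out that in higher Picard number the
bound should involve all the polarizations at once, and that he knows of
no conjectural picture for it.

\smallskip
$\bullet$ The purpose of this paper is to find this bound and to prove
it, in every dimension.

\smallskip
Let $\NE\subset N_1(X)$ be the closed cone of curves. We write
$\gamma\preceq\beta$ if $\beta-\gamma\in\NE$, and we call the interior
points of $\NE$ {\it big}. The curve cut on a surface $S$ by a large
ample divisor $B$ has genus about $\frac12B^2\cdot S$. So, for $\beta$
big, we define the {\it Castelnuovo function}
\begin{equation}\label{defc}
c(\beta)=\sup\left\{B^2\cdot S\,:\, B\cdot S\preceq\beta\right\},
\end{equation}
where $S$ runs through the effective $2$-cycles with {\it integer}
coefficients, and $B$ through the nef {\it real} divisor classes. For
$\beta$ on the boundary of $\NE$ we set
$c(\beta)=\lim_{\epsilon\to0^+}c(\beta+\epsilon\alpha)$, with $\alpha$
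big. The function $c$ is homogeneous of degree $2$. On a threefold it
depends only on the cubic form, on the nef cone, and on the set of
classes of effective divisors.

\begin{theorem}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq3$, and let
$H$ be an ample divisor.

\smallskip
1) There is a constant $\kappa$ such that every closed subscheme
$C\subset X$ of dimension $1$ and class $\beta$ satisfies
$$
p_a(C)\leq \frac12\,c(\beta)+\kappa\, H\cdot\beta .
$$

2) Let $\beta$ be a big class of a $1$-cycle with integer coefficients.
For $m\gg0$ there is a closed subscheme $C_m\subset X$ of dimension $1$
and class $m\beta$ with
$$
p_a(C_m)=\frac12\,c(\beta)\,m^2+o(m^2).
$$
\end{theorem}

Part 1) holds in all degrees, and with the same $\kappa$ up to the
boundary of $\NE$, which need not be polyhedral.

\smallskip
On a threefold we can say more. We will see that every big class $\beta$
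has an {\it extremal pair} $(S,B)$, i.e. a pair as in \eqref{defc} with
$$
B\cdot S\preceq\beta\quad\text{and}\quad B^2\cdot S=B\cdot\beta=c(\beta).
$$
We call $\beta$ {\it regular} if $B$ is ample in all its extremal pairs.
Assume $n=3$, so that $S=D$ is a divisor. If $\beta_*$ is regular, the
divisors $D$ of its extremal pairs form a finite set $\cD$ of numerical
classes, and for $D\in\cD$ the map $B\mapsto D\cdot B$ is an isomorphism
$N^1(X)\to N_1(X)$ (Lemma \ref{regular}). Hence we may define a
polynomial of degree $2$ on $N_1(X)$ by
$$
Q_D(\beta)=D\cdot B\cdot(B+D+K_X),\quad\text{where } D\cdot B=\beta.
$$
It is the value of $2p_a-2$ for a complete intersection $D\cap B$.

\begin{theorem}\label{three}
Let $X$ be a smooth projective threefold, and let $\beta_*$ be a regular
class. There are an open cone $U\ni\beta_*$ and a constant $\kappa'$
such that every closed subscheme $C\subset X$ of dimension $1$ and class
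$\beta\in U$ satisfies
$$
2p_a(C)-2\leq \max_{D\in\cD}Q_D(\beta)+\kappa'.
$$
If $\beta\in U$ has large degree and belongs to a suitable sublattice of
finite index, the value $\max_{D\in\cD}Q_D(\beta)$ is attained by a
complete intersection of class $\beta$.
\end{theorem}

In Picard number one every big class is regular, and $\cD$ consists of
the effective class of least degree. In that case Theorem \ref{three}
gives back the quadratic and the linear terms of \cite{DRS} (for smooth
$X$) and of \cite{LLPZ}, without their explicit constants.

By a Calabi--Yau threefold we mean a smooth projective threefold with
$K_X$ trivial and $H^1(\cO_X)=0$.

\begin{corollary}\label{GV}
Let $X$ be a Calabi--Yau threefold, of any Picard number.

\smallskip
1) For every class $\beta\neq0$ we have $\GV_{g,\beta}=0$ when
$g>\frac12c(\beta)+\kappa H\cdot\beta$.

\smallskip
2) Let $\beta_*$ be regular. For $\beta\in U$ we have $\GV_{g,\beta}=0$
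when $2g-2>\max_{D\in\cD}Q_D(\beta)+\kappa'$.

\smallskip
3) Assume moreover that $X$ is simply connected, that $\cD=\{D\}$, and
that every member of $|D|$ is integral, with at worst Du Val
singularities and simply connected resolution. After shrinking $U$, for
$\beta\in U$ of large degree we have $\GV_{g,\beta}=0$ when
$2g-2>Q_D(\beta)$. If $\beta=D\cdot B$ for a divisor $B$, and
$2g-2=Q_D(\beta)$, then
$$
\GV_{g,\beta}=(-1)^{h+h'}hh'\neq0,\quad\text{where }
h=h^0(\cO_X(D)),\ h'=h^0(\cO_D(B)).
$$
\end{corollary}

For example, let $X$ be a general Weierstrass Calabi--Yau threefold over
$\mathbb P^2$. Let $P$ be the section and $V$ the pull-back of a line.
The coordinates $d_B=V\cdot\beta$ and $d_E=(P+3V)\cdot\beta$ identify
$\NE$ with the first quadrant. There are three chambers (Remark
\ref{final}):
\begin{equation}\label{X18}
c(\beta)=
\begin{cases}
d_B^2 & \text{if } d_E\leq d_B\quad (S=P),\\
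d_B^2+\frac12(d_E-d_B)^2 & \text{if } d_B\leq d_E\leq 3d_B\quad (S=P+V),\\
2d_Bd_E-3d_B^2 & \text{if } 3d_B\leq d_E\quad (S=V).
\end{cases}
\end{equation}
In the middle chamber the extremal surface is reducible. This cannot
happen in Picard number one.

\smallskip
$\bullet$ Let us describe the proof of Theorem \ref{main}, 1).

\smallskip
As in \cite{Liu} and \cite{DRS}, we split off from $C$ a part lying on a
surface, we bound its genus, and we repeat on what is left. We do not
use wall-crossing. The difficulty is that neither the degrees of these
surfaces nor their number are bounded a priori, and each step produces
an error. Three facts keep the total error linear. First, there is a
polarization, depending on $\beta$, for which $\beta$ has degree $O(d)$
and all the subvarieties of dimension $\geq3$ have large degree (Lemma
\ref{polarization}). Second, on a surface cut out by sections of a
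divisor $L$, however singular, the error in Noether's bound is at most
$8n^2L\cdot C$ (Proposition \ref{noether}). Third, $c$ is {\it strictly}
superadditive as soon as the number of summands exceeds the Picard
number $\rho$ (Lemma \ref{strict}). This allows us to stop after $3\rho$
steps.

Some ideas come from elsewhere. The functions $q_S$ of Section 2 are
polar transforms in the sense of Lehmann and Xiao, and Proposition
\ref{pair} is modelled on their Zariski decomposition \cite{LX}. That
divisors on surfaces are the source of quadratic growth was shown by
Lehmann for the dimension of the Chow variety of curves \cite{Leh}. Lemma
\ref{filtration} is the usual tie-breaking technique, combined with
Skoda's theorem as in \cite{EL}. The computation of a Gopakumar--Vafa
invariant of top genus from a projective bundle goes back to \cite{KKV};
see \cite{LR} for the quintic.

The constants $\kappa$ and $\kappa'$ are far from optimal. In
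particular, we make no claim about the constant term of \eqref{conj}
outside the hypotheses of Corollary \ref{GV}, 3).

\smallskip
We work over $\mathbb C$. A {\it curve} is a closed subscheme of $X$ of
dimension $1$. For a sheaf $\cF$ of dimension $\leq1$ we denote by
$[\cF]$ the class of its $1$-cycle, and we set $[C]=[\cO_C]$ and
$$
e(C)=-2\chi(\cO_C)=2p_a(C)-2.
$$

\section{The Castelnuovo function.}

In this section we give a second description of $c$, which is valid on
the whole of $\NE$, and we establish the properties of $c$ used later.
The only geometric input is the Hodge Index Theorem.

\begin{notations}\label{not1}
$(i)$ $X$ is a smooth projective variety of dimension $n\geq3$ and
Picard number $\rho$. The spaces $N^1(X)$ and $N_1(X)$ are taken with
real coefficients. Replacing $H$ by a multiple, we assume that $H\pm K_X$
is nef, that $H+N$ is very ample for every nef divisor $N$
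\cite[Example 1.8.23]{Laz}, and that
\begin{equation}\label{round}
\text{for every $x\in N^1(X)$ there is a divisor $L$ with $L-x$ and
$x+H-L$ nef.}
\end{equation}

$(ii)$ For an integral surface $S\subset X$ and $\gamma\in\NE$ set
$$
q_S(\gamma)=\inf\left\{\frac{(A\cdot\gamma)^2}{A^2\cdot S}\,:\,
A\in N^1(X)\text{ ample}\right\}.
$$
Being an infimum of linear functions which are nonnegative on $\NE$, the
function $\sqrt{q_S}$ is superadditive, nondecreasing and upper
semicontinuous. Let $f:S'\to S$ be a resolution, and let $M$ be a real
divisor on $S'$ with $f_*M\in\NE$. The Hodge Index Theorem gives
\begin{equation}\label{hodge}
M^2\leq q_S(f_*M).
\end{equation}
In particular $B^2\cdot S\leq q_S(B\cdot S)$ for $B$ nef.

$(iii)$ For $\beta\in\NE$ we now {\it define}
\begin{equation}\label{defc2}
c(\beta)=\sup\left\{\sum_{i=1}^{\ell}q_{S_i}(\gamma_i)\,:\,
\gamma_i\in\NE,\ \sum_{i=1}^\ell\gamma_i\preceq\beta\right\},
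\end{equation}
where $\ell$ and the integral surfaces $S_i$ are arbitrary. Proposition
\ref{pair} shows that this agrees with the Introduction. The function
$c$ is nondecreasing, superadditive and homogeneous of degree $2$, and
$c(\beta)\leq(H\cdot\beta)^2$. It is positive on big classes. A system
$(S_i,\gamma_i)$ is {\it optimal} for $\beta$ if it attains the supremum
and all the $q_{S_i}(\gamma_i)$ are positive.
\end{notations}

\begin{lemma}\label{strict}
Let $\gamma_1,\dots,\gamma_\ell\in\NE$ with $\sum\gamma_i\preceq\beta$,
and let $0<x_i\leq c(\gamma_i)$. Then
\begin{equation}\label{gain}
c(\beta)\geq\sum x_i+(\ell-\rho)\min x_i,
\end{equation}
\begin{equation}\label{largest}
\max x_i\geq\frac{\left(\sum x_i\right)^2}{\rho\, c(\beta)}.
\end{equation}
Moreover, in \eqref{defc2} one may assume $\ell\leq\rho$.
\end{lemma}

\begin{proof}
The set of $t\in\mathbb R_{\geq0}^\ell$ with
$\sum t_i\gamma_i=\sum\gamma_i$ is a compact polytope, on which
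$\sum t_i^2x_i\leq c(\beta)$. A vertex has at most $\rho$ nonzero
coordinates. Write $(1,\dots,1)$ as the expectation of a random vertex
$t$, and let $p_i\in(0,1]$ be the probability that $t_i\neq0$. Then
$\sum p_i\leq\rho$, and by the Cauchy--Schwarz inequality the
expectation of $t_i^2$ is at least $1/p_i$. So at some vertex
$$
c(\beta)\geq\sum t_i^2x_i\geq\sum\frac{x_i}{p_i}\geq\sum x_i.
$$
Taking $x_i=q_{S_i}(\gamma_i)$ we get the last assertion. Since
$1/p_i\geq1+(1-p_i)$, we get \eqref{gain}. Again by Cauchy--Schwarz,
$(\sum\sqrt{x_i})^2\leq\rho\,c(\beta)$. As
$\sum x_i\leq\sqrt{\max x_i}\cdot\sum\sqrt{x_i}$, this gives
\eqref{largest}.
\end{proof}

\begin{lemma}\label{usc}
The supremum in \eqref{defc2} is attained, and $c$ is upper
semicontinuous.
\end{lemma}

\begin{proof}
Let $\beta_k\to\beta$. For each $k$ choose a system
$(S_{i,k},\gamma_{i,k})_{i=1}^\rho$ for $\beta_k$ whose value is at
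least $c(\beta_k)-1/k$. Passing to a subsequence, we may assume that
$\gamma_{i,k}\to\gamma_i$, and that for each $i$ either
$H^2\cdot S_{i,k}\to\infty$, or $S_{i,k}$ is numerically equivalent to a
fixed surface $S_i$. In the first case $q_{S_{i,k}}(\gamma_{i,k})\to0$.
Summing over the remaining indices we obtain
$\limsup c(\beta_k)\leq\sum q_{S_i}(\gamma_i)\leq c(\beta)$. For the
first assertion take $\beta_k=\beta$.
\end{proof}

\begin{proposition}\label{pair}
Let $(S_i,\gamma_i)_{i=1}^\ell$ be optimal for a big class $\beta$. Then
$\ell\leq\rho$, the $S_i$ have distinct numerical classes, and there is
a nef class $B$ such that
$$
B\cdot S_i\preceq\gamma_i,\qquad
B^2\cdot S_i=B\cdot\gamma_i=q_{S_i}(\gamma_i),\qquad B\cdot\beta=c(\beta).
$$
Hence $(\sum S_i,B)$ is an extremal pair, and the two definitions of $c$
agree.
\end{proposition}

\begin{proof}
We have $\ell\leq\rho$ by \eqref{gain}. Two terms with $S_i\equiv S_j$
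could be merged into a strictly larger one, because $\sqrt{q_{S_i}}$ is
superadditive.

Set $\lambda_i=\sqrt{q_{S_i}(\gamma_i)}$, and for $\beta'\in\NE$ set
$$
\varphi(\beta')=\sup\left\{\sum\lambda_i\sqrt{q_{S_i}(\gamma_i')}\,:\,
\gamma'_i\in\NE,\ \sum\gamma_i'\preceq\beta'\right\}.
$$
This function is nonnegative, concave and homogeneous of degree $1$. By
Cauchy--Schwarz, $\varphi(\beta)=c(\beta)$. Since $\beta$ is an interior
point, there is a linear form $B\geq\varphi$ with $B\cdot\beta=c(\beta)$.
It is nef. For $A=B+\epsilon H$ with $\epsilon>0$ we have
$$
\lambda_i\sqrt{A^2\cdot S_i}\leq\varphi(A\cdot S_i)\leq B\cdot A\cdot S_i
\leq A^2\cdot S_i,
$$
and so $B^2\cdot S_i\geq\lambda_i^2$. On the other hand, by the
definition of $q_{S_i}$,
\begin{equation}\label{dual}
A\cdot\gamma_i\geq\lambda_i\sqrt{A^2\cdot S_i}\quad\text{for every nef } A.
\end{equation}
It follows that
$$
c(\beta)=B\cdot\beta\geq\sum B\cdot\gamma_i\geq
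\sum\lambda_i\sqrt{B^2\cdot S_i}\geq\sum\lambda_i^2=c(\beta).
$$
Thus $B\cdot\gamma_i=B^2\cdot S_i=\lambda_i^2$. Now put $A=B+tN$ in
\eqref{dual}, with $N$ nef and $t\geq0$. Equality holds at $t=0$.
Comparing the derivatives we find $N\cdot\gamma_i\geq N\cdot B\cdot S_i$,
i.e. $B\cdot S_i\preceq\gamma_i$.

This shows that \eqref{defc2} is at most \eqref{defc}. The opposite
inequality follows by applying \eqref{hodge} to the components of $S$.
On the boundary of $\NE$ the definitions agree because \eqref{defc2} is
nondecreasing and upper semicontinuous.
\end{proof}

\begin{lemma}\label{polarization}
Let $\beta\in\NE$ with $d=H\cdot\beta>0$. Let $c'>c(\beta)$ and $t\geq1$
be real numbers. There is a divisor $L$ such that $L-H$ is nef,
$$
L\cdot\beta\leq3td,\quad\text{and}\quad
L^k\cdot Y\geq\frac{3t^3d^2}{\rho^2c'}
$$
for every integral subvariety $Y\subseteq X$ of dimension $k\geq3$.
\end{lemma}

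\begin{proof}
By Lemma \ref{usc} there is a big class $\beta'\succeq\beta$ with
$c(\beta')<c'$. The nef classes having degree $d$ on $\beta'$ form a
compact convex set $\Omega$ of dimension $\rho-1$. Let $A$ be its
centroid. By the Minkowski--Radon theorem,
$\rho A-\Omega\subseteq(\rho-1)\Omega$. So $\rho A-A'$ is nef for every
$A'\in\Omega$. If $S$ is an integral surface, then $q_S(\beta')<c'$, so
some $A'\in\Omega$ satisfies $A'^2\cdot S>d^2/c'$. Therefore
$$
A^2\cdot S\geq\frac{d^2}{\rho^2c'}\quad\text{for all integral surfaces } S.
$$
Choose $L$ as in \eqref{round}, with $x=t(A+H)$. Then $L-H$ is nef,
$L\cdot\beta\leq(2t+1)d$, and
$L^k\cdot Y\geq\binom k2t^kA^2\cdot H^{k-2}\cdot Y$. We conclude because
$H^{k-2}\cdot Y$ is the class of an integral surface.
\end{proof}

\section{Bound for the genus of a curve on a surface.}

Here we prove a bound of Noether's type for a curve contained in a
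scheme of dimension $\leq2$ cut out by sections of a divisor $L$. What
matters is that the constants depend only on $n$. We first filter the
structure sheaf of such a scheme by sheaves on integral varieties. Then
we treat an integral surface, and finally we put the pieces together.

\begin{notations}
$(i)$ We set $a=2n+2$. A divisor $L$ is {\it positive} if $L-H$ is nef.
Then $L$ is very ample and $L\pm K_X$ is nef.

$(ii)$ For a closed subscheme $W\subseteq X$ we denote by $h_W(L)$ the
rank of the restriction map $H^0(\cO_X(L))\to H^0(\cO_W(L))$, and by
$\fb(W,L)\subseteq\cI_W$ the ideal generated by the sections of
$\cI_W(L)$. We denote by $V(\fb)$ the zero scheme of an ideal $\fb$.
\end{notations}

\begin{lemma}\label{filtration}
Let $L$ be positive, and let $0\neq\fb\subsetneq\cO_X$ be an ideal with
$\fb(L)$ globally generated. There are ideals
$\cO_X=\cJ_0\supset\cJ_1\supset\dots\supset\cJ_N$, with
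$\cJ_N\subseteq\fb$, such that each $\cG_j=\cJ_{j-1}/\cJ_j$ is a torsion
free sheaf on an integral subvariety $W_j\subseteq V(\fb)$, and
$$
H^i(\cJ_j(mL))=H^i(\cG_j(mL))=0\quad\text{for } i>0,\ m\geq n+2.
$$
In particular $\cJ_j(aL)$ and $\cG_j(aL)$ are $0$-regular with respect
to $L$, hence globally generated.
\end{lemma}

\begin{proof}
Let $\mu:X'\to X$ be a log resolution of $\fb$ which is an isomorphism
outside $V(\fb)$. Write $\fb\cO_{X'}=\cO_{X'}(-F)$, with $F=\sum r_iF_i$.
Then $\mu^*L-F$ is nef. The $F_i$ include all the exceptional divisors,
so there are rational numbers $\epsilon_i\in(0,1)$ such that
$\mu^*L-\sum\epsilon_iF_i$ is ample. We choose them general. Then, as $t$
goes from $0$ to $n$, the divisor
$F(t)=\lfloor tF+\sum\epsilon_iF_i\rfloor$ increases from $0$ to $nF$ by
one prime divisor at a time, and the jumps occur at rational values of
$t$. Let the $\cJ_j$ be the distinct ideals among
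$$
\cJ(t)=\mu_*\cO_{X'}(K_{X'/X}-F(t)).
$$
We have $\cJ(0)=\cO_X$. The ideal $\cJ(n)$ is the multiplier ideal of
$\fb^n$, which is contained in $\fb$ by Skoda's theorem
\cite[Theorem 9.6.21]{Laz}. At a jump along $F_i$ the quotient embeds in
the direct image of a line bundle on $F_i$. So it is a torsion free sheaf
on $\mu(F_i)$. Finally, $K_{X'/X}-F(t)+m\mu^*L-K_{X'}$ is the round-up of
$$
t(\mu^*L-F)+\Big(\mu^*L-\sum\epsilon_iF_i\Big)+\mu^*\big((m-t-1)L-K_X\big),
$$
which is ample for $m\geq n+2$. The Kawamata--Viehweg theorem, in its
absolute and relative forms \cite[\S9.1.C]{Laz}, gives the vanishing for
the $\cJ_j$, and hence for the $\cG_j$.
\end{proof}

The next lemma is of the same kind as the lower bounds for Hilbert
functions in \cite{CP}.

\begin{lemma}\label{hilbert}
In the situation of Lemma \ref{filtration}, let $Y$ be a reduced
irreducible component of $V(\fb)$, of dimension $k$. Then one of the
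$\cJ_j$ is equal to $\cI_Y$ at the generic point of $Y$, and
$h_Y(aL)\geq L^k\cdot Y$. This inequality holds also for $Y=X$.
\end{lemma}

\begin{proof}
Let $j$ be the first index with $\cJ_j\subseteq\cI_Y$. At the generic
point of $Y$ we have $\cG_j=\cO_X/\cJ_j\neq0$. Hence $W_j=Y$, and
$\cJ_j=\cI_Y$ at this point. The natural map $\cG_j\to\cO_Y$ is
generically an isomorphism, so it is injective. The sections of
$\cG_j(aL)$ lift to $\cJ_{j-1}(aL)$. Therefore
$h_Y(aL)\geq h^0(\cG_j(aL))$. The direct image of $\cG_j(aL)$ under a
finite projection $Y\to\mathbb P^k$ defined by sections of $L$ is
globally generated, because it is $0$-regular, and it has rank
$L^k\cdot Y$. This proves the inequality. For $Y=X$ use $\cO_X(aL)$,
which is $0$-regular by Kodaira's theorem.
\end{proof}

\begin{lemma}\label{cutting}
Let $L$ be positive, and let $W\subset X$ be a closed subscheme with
$h_W(mL)\leq wm^2$ for all $m\geq1$. Assume that $L^k\cdot Y>a^2w$ for
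every integral subvariety $Y\subseteq X$ of dimension $k\geq3$. Then
$\dim V(\fb(W,a^{n-2}L))\leq2$.
\end{lemma}

\begin{proof}
The sets $V_i=V(\fb(W,a^iL))$ decrease with $i$. Let $Y$ be a component
of $V_i$ of dimension $k\geq3$. By Lemma \ref{hilbert},
$$
h_Y(a^{i+1}L)\geq a^{ik}L^k\cdot Y>a^{2i+2}w\geq h_W(a^{i+1}L).
$$
So some section of $a^{i+1}L$ vanishes on $W$ and not on $Y$, i.e.
$Y\not\subseteq V_{i+1}$. By induction, $\dim V_i\leq\max\{n-i,2\}$.
\end{proof}

\begin{proposition}\label{integral}
Let $L$ be positive. Let $T$ be a complete intersection surface of $n-2$
members of $|aL|$, and let $S$ be an integral component along which $T$
is generically reduced. Let $Z\subsetneq S$ be a closed subscheme, with
ideal $\cI\subset\cO_S$. Set $m_0=2(n-2)a+6$. Then
$$
h^2(\cI(m_0L))\leq\frac12\,q_S([Z])+\frac32\,L\cdot Z.
$$
\end{proposition}

\begin{proof}
Let $\nu:S^\nu\to S$ be the normalization, and set
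$\Lambda=K_X+(n-2)aL$. We use the same letter for a divisor on $X$ and
for its pull-backs. The composite
$$
\nu_*\omega_{S^\nu}\to\omega_S\to\omega_T=\cO_T(\Lambda)\to\cO_S(\Lambda)
$$
is generically an isomorphism. Hence its image is $\fc(\Lambda)$, where
$\fc$ is an ideal both of $\cO_S$ and of $\cO_{S^\nu}$, and
$\fc=\cO_{S^\nu}(-\Delta)$ for an effective Weil divisor
$\Delta\sim\Lambda-K_{S^\nu}$. The ramification divisor of a finite
projection to $\mathbb P^2$ shows that $K_{S^\nu}+3L$ is effective, and
the same holds on any resolution of $S$. So
$\nu_*\Delta\preceq(\Lambda+3L)\cdot S$.

Let $\Gamma$ be the Weil divisor defined in codimension one by
$\cI\cO_{S^\nu}$. At a point of $S$ of codimension one, with local ring
$\cO$ and normalization $\overline\cO$, the lengths over $\cO$ satisfy
$$
\operatorname{length}(\overline\cO/\cI\overline\cO)\leq
\operatorname{length}(\overline\cO/\cI)\leq
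\operatorname{length}(\overline\cO/\fc)+\operatorname{length}(\cO/\cI).
$$
Thus $\nu_*\Gamma\preceq[Z]+\nu_*\Delta$. Set $R=\Gamma+\Lambda-m_0L$.
Since $L-K_X$ is nef, we obtain
\begin{equation}\label{classR}
\nu_*R\preceq[Z]+(2\Lambda+3L-m_0L)\cdot S\preceq[Z]-L\cdot S.
\end{equation}
The subsheaf $\fc\cI\subseteq\cI$ is an $\cO_{S^\nu}$-module, and the
quotient has dimension $\leq1$. By duality on $S^\nu$,
$$
h^2(\cI(m_0L))\leq h^2(\fc\cI(m_0L))
=h^0(S^\nu,K_{S^\nu}+\Delta+\Gamma-m_0L)=h^0(S^\nu,R).
$$
We may assume that this number is not zero. On a suitable resolution
$f:S'\to S$ the moving part of $|R|$ gives a base point free divisor $M$,
with $h^0(R)\leq h^0(M)$ and $f_*M\preceq\nu_*R$. We claim that
\begin{equation}\label{h0M}
h^0(M)\leq\frac12M^2+\frac32L\cdot M+1.
\end{equation}
If $M^2=0$, then $M-L$ is not effective, and restricting to a general
member of $|L|$ we get $h^0(M)\leq L\cdot M+1$. If $M^2>0$, a general
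$\Sigma\in|M|$ is smooth and connected. By the theorems of Clifford and
Riemann--Roch,
$$
h^0(M)-1\leq h^0(\cO_\Sigma(M))\leq
\max\left\{\tfrac12M^2+1,\ \tfrac12(M^2-K_{S'}\cdot M)\right\}.
$$
As $L\cdot M\geq1$ and $-K_{S'}\cdot M\leq3L\cdot M$, the claim follows.
By \eqref{hodge} and \eqref{classR} we have $M^2\leq q_S([Z])$ and
$L\cdot M\leq L\cdot Z-1$. Inserting these in \eqref{h0M} we are done.
\end{proof}

\begin{proposition}\label{noether}
Let $L$ be positive, and let $\fb$ be an ideal with $\fb(L)$ globally
generated and $\dim V(\fb)\leq2$. Let $Z$ be a curve contained in the
scheme $V(\fb)$. There are finitely many integral surfaces $S_i$, and
curves $Z_i\subseteq Z\cap S_i$, such that $\sum[Z_i]\preceq[Z]$ and
$$
e(Z)\leq\sum q_{S_i}([Z_i])+8n^2L\cdot Z\leq c([Z])+8n^2L\cdot Z.
$$
\end{proposition}

\begin{proof}
Set $m=m_0+a=4n^2-2n$. The filtration of Lemma \ref{filtration} induces a
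filtration of $\cO_Z$, whose graded pieces $\cF_j$ are quotients of the
$\cG_j$. If $\dim W_j\leq1$, then $H^1(\cF_j(mL))$ is a quotient of
$H^1(\cG_j(mL))=0$.

Assume that $S=W_j$ is a surface. It is a component of $V(\fb)$. Take the
ideal of the filtration which is generically equal to $\cI_S$ (Lemma
\ref{hilbert}). Its zero locus has dimension $\leq2$, and its twist by
$aL$ is globally generated. So $n-2$ general sections cut out a surface
$T$ as in Proposition \ref{integral}.

Let $r$ be the rank of $\cG_j$. Since $\cG_j(aL)$ is globally generated,
$\cG_j$ contains a subsheaf $\cU\cong\cO_S(-aL)^{\oplus r}$, and
$\cG_j/\cU$ has dimension $\leq1$. Let $\cR$ be the kernel of
$\cG_j\to\cF_j$. Filtering $\cU$ by partial direct sums, we obtain a
filtration of $\cR\cap\cU$ with graded pieces $\cI_{Z_i/S}(-aL)$,
$1\leq i\leq r$, and a filtration of $\cU/(\cR\cap\cU)\subseteq\cF_j$
with graded pieces $\cO_{Z_i}(-aL)$. In particular $Z_i\subseteq Z\cap S$
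and $\sum_{i=1}^r[Z_i]\preceq[\cF_j]$. By Proposition \ref{integral},
$$
h^1(\cF_j(mL))\leq h^2(\cR(mL))\leq h^2((\cR\cap\cU)(mL))\leq
\sum_{i=1}^r\left(\frac12q_S([Z_i])+\frac32L\cdot Z_i\right).
$$
The $Z_i$ which are not curves do not contribute. Now sum over $j$, and
use
$$
e(Z)=2mL\cdot Z-2\chi(\cO_Z(mL))\leq2mL\cdot Z+2\sum_jh^1(\cF_j(mL))
$$
together with $2m+3\leq8n^2$.
\end{proof}

\section{Bound for the genus of a curve on a projective variety.}

In this section we prove Theorem \ref{main}. A first application of
Proposition \ref{noether} gives the right quadratic term, with an error
which is too large (Proposition \ref{rough}). It also shows that a curve
violating the theorem has a large part on a single surface. A second
application removes this part at a linear cost (Proposition
\ref{peeling}).

\begin{notations}
$(i)$ By a {\it collection} we mean a finite, possibly empty, sequence
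$\cC=(C_j)$ of curves. We set $[\cC]=\sum[C_j]$ and $e(\cC)=\sum e(C_j)$.
For $\beta\in\NE$ set
$$
E(\beta)=\max\left\{e(\cC)\,:\,[\cC]\preceq\beta\right\}.
$$
The function $E$ is nondecreasing and superadditive. By \eqref{plane},
$0\leq E(\beta)\leq(H\cdot\beta)^2$.

$(ii)$ Set $\lambda=48n^2a^{n-1}\rho$ and $\lambda'=1752\,n^2a^n\rho^3$.
\end{notations}

\begin{lemma}\label{splitting}
1) If $\cF$ is a globally generated sheaf of dimension $\leq1$, then
$-2\chi(\cF)\leq E([\cF])$.

2) For every curve $C$ there is a collection $\cC=(C_j)$ of subcurves of
$C$ with $[\cC]=[C]$, $e(C)\leq e(\cC)$ and $h^0(\cO_{C_j})=1$.

3) If $h^0(\cO_C)=1$ and $L$ is very ample, then $h_C(L)\leq1+L\cdot C$.
\end{lemma}

\begin{proof}
1) Adding one section at a time, we filter $\cF$ by structure sheaves of
closed subschemes. Those of dimension $0$ have $\chi\geq0$.

2) If $h^0(\cO_C)>1$, the algebra $H^0(\cO_C)$ contains a nonzero zero
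divisor. The image and the cokernel of the multiplication by it are
structure sheaves of proper closed subschemes of $C$. We conclude by
Noetherian induction, discarding the subschemes of dimension $0$.

3) Restrict $\cO_C(L)$ to a general member of $|L|$.
\end{proof}

\begin{proposition}\label{rough}
Let $\cC$ be a collection with $[\cC]\preceq\beta$, and let
$d=H\cdot\beta>0$. There are integral surfaces $S_i$ and curves
$Z_i\subset S_i$, each contained in a member of $\cC$, such that
$\sum[Z_i]\preceq\beta$ and
$$
e(\cC)-\sum q_{S_i}([Z_i])\leq\lambda\sqrt{d\,(c(\beta)+d)}
\leq\frac12c(\beta)+\lambda^2d.
$$
In particular $E(\beta)\leq\frac32c(\beta)+\lambda^2d$.
\end{proposition}

\begin{proof}
By Lemma \ref{splitting} we may assume $h^0(\cO_C)=1$ for every member
$C$. Let $L$ be given by Lemma \ref{polarization}, with $c'=c(\beta)+d$
and $t=2a\rho\sqrt{c'/d}$. Then $h_C(mL)\leq1+3tdm\leq6td\,m^2$, whereas
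$L^k\cdot Y\geq12a^2td$ when $k=\dim Y\geq3$. By Lemma \ref{cutting} we
may apply Proposition \ref{noether} to $C$, with the divisor $a^{n-2}L$
and the ideal $\fb(C,a^{n-2}L)$. The errors add up to at most
$8n^2a^{n-2}\cdot3td=\lambda\sqrt{dc'}$, and this is at most
$\frac12(c'+\lambda^2d)$.
\end{proof}

\begin{proposition}\label{peeling}
Let $\beta\in\NE$ and $d=H\cdot\beta$. Assume that
$E(\beta)>c(\beta)+\lambda^2d$. Then $c(\beta)>0$, and there is a class
$\gamma$, with $0\preceq\gamma\preceq\beta$, such that
$$
c(\gamma)\geq\frac{c(\beta)}{4\rho}\quad\text{and}\quad
E(\beta)\leq c(\gamma)+E(\beta-\gamma)+\lambda'd.
$$
\end{proposition}

\begin{proof}
Write $c=c(\beta)$, and let $\cC$ be a collection which attains
$E(\beta)$. Proposition \ref{rough} gives
$c/2<\sum q_{S_i}([Z_i])\leq c$. So $c>0$, and by \eqref{largest} there
are a member $C$ of $\cC$ and an integral surface $S$ with
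$$
q_S([C\cap S])\geq\frac{c}{4\rho}.
$$
Let $L$ be given by Lemma \ref{polarization}, this time with $c'=2c$ and
$t=73a^2\rho^3$. By the definition of $q_S$,
$$
L^2\cdot S\leq\frac{4\rho\,(L\cdot\beta)^2}{c}\leq\frac{36\rho t^2d^2}{c}.
$$
An integral surface spanning $\mathbb P^r$ has degree $\geq r-1$. Hence
$h_S(mL)\leq m^2L^2\cdot S+2\leq wm^2$, with $w=108\rho t^2d^2/c$. On the
other hand, for $k=\dim Y\geq3$ we have
$L^k\cdot Y\geq3t^3d^2/(2\rho^2c)>a^2w$. Set $L'=a^{n-2}L$ and
$\fb=\fb(S,L')$. By Lemma \ref{cutting}, $\dim V(\fb)\leq2$.

Set $Z=C\cap V(\fb)$ and $\gamma=[Z]$. Since $Z\supseteq C\cap S$, we
have $c(\gamma)\geq c/4\rho$. In the exact sequence
$$
0\to\cF\to\cO_C\to\cO_Z\to0
$$
the sheaf $\cF$ is a quotient of $\fb$, so $\cF(L')$ is globally
generated. By Proposition \ref{noether} and Lemma \ref{splitting},
$$
e(C)=e(Z)-2\chi(\cF(L'))+2L'\cdot[\cF]\leq
c(\gamma)+E([\cF])+8n^2L'\cdot C.
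$$
Now add the other members of $\cC$, and observe that
$8n^2L'\cdot C\leq24n^2a^{n-2}td=\lambda'd$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 1)]
We prove that, for every $\beta\in\NE$ of degree $d=H\cdot\beta$,
\begin{equation}\label{Ebound}
E(\beta)\leq c(\beta)+(\lambda^2+3\rho\lambda')\,d.
\end{equation}
This gives the claim with $\kappa=1+\frac12(\lambda^2+3\rho\lambda')$.

Set $\beta_0=\beta$. As long as $i<3\rho$ and
$E(\beta_i)>c(\beta_i)+\lambda^2d$, let $\gamma_i$ be the class which
Proposition \ref{peeling} attaches to $\beta_i$, and set
$\beta_{i+1}=\beta_i-\gamma_i$. We stop at some index $\ell\leq3\rho$,
and
$$
E(\beta)\leq\sum_{i<\ell}c(\gamma_i)+E(\beta_\ell)+3\rho\lambda'd.
$$
If $E(\beta_\ell)\leq c(\beta_\ell)+\lambda^2d$, then \eqref{Ebound}
follows from the superadditivity of $c$. Otherwise $\ell=3\rho$ and
$x=c(\beta_\ell)>0$. For $i<\ell$ we have
$c(\gamma_i)\geq c(\beta_i)/4\rho\geq x/4\rho$. Applying \eqref{gain} to
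the $3\rho+1$ classes $\gamma_0,\dots,\gamma_{\ell-1},\beta_\ell$ we get
$$
c(\beta)\geq\sum_{i<\ell}c(\gamma_i)+x+(2\rho+1)\frac{x}{4\rho}
\geq\sum_{i<\ell}c(\gamma_i)+\frac32x.
$$
Since $E(\beta_\ell)\leq\frac32x+\lambda^2d$ by Proposition \ref{rough},
we obtain \eqref{Ebound} again.
\end{proof}

For the second part we have to fill up a complete intersection to the
exact class $m\beta$ without losing much genus.

\begin{lemma}\label{thick}
Let $\Gamma\subset X$ be an integral curve. For every $k\geq1$ there is a
curve $\Gamma^{(k)}$ supported on $\Gamma$, with cycle $k\Gamma$ and
$\chi(\cO_{\Gamma^{(k)}})=O(k^{3/2})$.
\end{lemma}

\begin{proof}
Let $\cI=\cI_\Gamma$, and fix $b$ with $\cI(bH)$ globally generated. The
sheaf $\cO_X/\cI^{j+1}$ has multiplicity $\binom{j+n-1}{n-1}$ along
$\Gamma$. Its Euler characteristic is $O(j^n)$, by Riemann--Roch on the
blow-up of $\cI$. Take the least $j$ for which the multiplicity is $k+i$
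with $i\geq0$. Then $j=O(k^{1/(n-1)})$, and $i$ is less than the rank of
$\cI^j/\cI^{j+1}$, which is $O(j^{n-2})$. So $\cI^j/\cI^{j+1}$ contains a
subsheaf $\cO_\Gamma(-jbH)^{\oplus i}$. The quotient of $\cO_X/\cI^{j+1}$
by this subsheaf has multiplicity $k$ and Euler characteristic
$O(k^{n/(n-1)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, 2)]
Fix $\epsilon\in(0,1)$, and let $(S,B)$ be an extremal pair with $S$
reduced (Proposition \ref{pair}). Choose a rational ample class $B'$ so
close to $(1-\epsilon)B$ that $\alpha=\beta-B'\cdot S$ is big and
$B'^2\cdot S\geq(1-3\epsilon)c(\beta)$. Choose distinct integral curves
$\Gamma_1,\dots,\Gamma_s$ which generate the lattice of classes of
$1$-cycles and span a cone containing $\alpha$ in its interior. Fix $p$
such that $pB'$ is very ample, and divide $m=pu+r$, $0\leq r<p$.

Let $C'$ be the curve cut on $S$ by a general member of $|puB'|$. Then
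$e(C')=m^2B'^2\cdot S+O(m)$. For $m\gg0$ we can write
$$
m\beta-[C']=pu\,\alpha+r\beta=\sum k_i[\Gamma_i],
$$
with positive integers $k_i=O(m)$. Let $C_m$ be the union of $C'$ and of
the $\Gamma_i^{(k_i)}$. These curves meet pairwise in finite schemes.
Hence $[C_m]=m\beta$ and
$$
e(C_m)\geq e(C')+\sum e\big(\Gamma_i^{(k_i)}\big)\geq
(1-3\epsilon)\,c(\beta)\,m^2-O(m^{3/2}).
$$
Since $\epsilon$ is arbitrary, the claim follows from this and from 1).
\end{proof}

\section{Bound for the genus of a curve on a threefold.}

In this section $n=3$, and we prove Theorem \ref{three} and Corollary
\ref{GV}. We fix a regular class $\beta_*$, normalized by
$H\cdot\beta_*=1$. By the previous section, almost all of a curve of
nearly maximal genus lies on a divisor of bounded degree. There we can
compute the linear term exactly. We need two lemmas.

\begin{lemma}\label{regular}
If $(D,B)$ is an extremal pair for $\beta_*$, then $\beta_*=D\cdot B$,
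and the form $D\cdot x\cdot y$ on $N^1(X)$ is non degenerate. The set
$\cD$ is finite.
\end{lemma}

\begin{proof}
The ample class $B$ vanishes on $\beta_*-D\cdot B\in\NE$, so this class
is zero. If $D\cdot x=0$ with $x\neq0$, the line $B+\mathbb Rx$ meets the
boundary of the nef cone. This gives an extremal pair which contradicts
regularity.

Let $(D_k,B_k)$ be a sequence of extremal pairs. Since
$B_k\cdot\beta_*=c(\beta_*)$, we may assume $B_k\to B$. The prime
components $D_{i,k}$ of $D_k$, repeated with their multiplicities, form
an optimal system together with the classes $B_k\cdot D_{i,k}$. So there
are at most $\rho$ of them. As in Lemma \ref{usc}, we may assume that
each of them either has a constant class, or satisfies
$B_k^2\cdot D_{i,k}\to0$. The sum of the former ones and $B$ form an
extremal pair. Thus $B$ is ample, and $B_k^2\cdot D_k=c(\beta_*)$ bounds
the degree of $D_k$.
\end{proof}

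The following is a version of \cite[Proposition 2.6]{DRS} which keeps
track of the whole class.

\begin{lemma}\label{sharpnoether}
Let $D$ be a prime divisor with $H^2\cdot D\leq s$, and let $Z\subset D$
be a curve. There is $B\in N^1(X)$ with $[Z]=D\cdot B$. For every such
$B$,
$$
e(Z)\leq D\cdot B\cdot(B+D+K_X)+O(1),
$$
where the constant depends only on $X$, $H$ and $s$.
\end{lemma}

\begin{proof}
If $D\cdot x=0$, the pull-back of $x$ to a resolution of $D$ is
numerically trivial by the Hodge Index Theorem, and so $x\cdot Z=0$.
Since the form $D\cdot x\cdot y$ is symmetric, $B$ exists.

By \eqref{round} there is a divisor $L$ with $L-B$ bounded. Set
$\cF=\cI_{Z/D}(L)$. A general section $\Sigma$ of $D$ by $|H|$ is an
integral curve of bounded degree and genus. The sheaf
$\cF_\Sigma=\cF|_\Sigma$ is torsion free of rank one, and its degree
$H\cdot D\cdot(L-B)$ is bounded. From the restriction sequences we get
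$$
\chi(\cF)\leq h^0(\cF)+h^2(\cF)\leq
\sum_{i\geq0}h^0(\cF_\Sigma(-iH))+\sum_{i\geq1}h^1(\cF_\Sigma(iH))=O(1).
$$
On the other hand $\chi(\cF)=\chi(\cO_D(L))-L\cdot Z-\chi(\cO_Z)$. By
Riemann--Roch this reads
\begin{align*}
e(Z)={}&D\cdot B\cdot(B+D+K_X)+2\chi(\cF)-2\chi(\cO_D)\\
&-D\cdot(L-B)\cdot(L-B-D-K_X).
\end{align*}
The last two terms are bounded, because $D$ lies in a finite set of
numerical classes.
\end{proof}

\begin{proposition}\label{sequence}
Let $\cC_k$ be collections with $[\cC_k]\preceq\beta_k$. Assume that
$d_k=H\cdot\beta_k\to\infty$, that $\beta_k/d_k\to\beta_*$, and that
$e(\cC_k)\geq(c(\beta_*)-o(1))\,d_k^2$. Then, along a subsequence,
$e(\cC_k)\leq Q_D(\beta_k)+O(1)$ for some $D\in\cD$.
\end{proposition}

\begin{proof}
We pass to subsequences freely, and we drop the index $k$.

\smallskip
{\bf Step 1.} We construct prime divisors $D_1,\dots,D_\ell$, with classes
independent of $k$, curves $Z_i\subset D_i$, and collections
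$\cC^0=\cC,\cC^1,\dots,\cC^\ell$, such that
$[\cC^{i-1}]=[Z_i]+[\cC^i]$, $[Z_i]/d\to\gamma_i$, and
$q_{D_i}(\gamma_i)>0$.

Assume $\cC^{i-1}$ is given. If $\limsup e(\cC^{i-1})/d^2\leq0$, we stop.
Otherwise, by Proposition \ref{rough} and \eqref{largest}, there are a
member $C$ of $\cC^{i-1}$ and a prime divisor $D_i$ such that
$Z_i=C\cap D_i$ satisfies $q_{D_i}([Z_i])\geq\epsilon d^2$, with
$\epsilon>0$ independent of $k$. Then $H^2\cdot D_i\leq1/\epsilon$. So we
may assume that the class of $D_i$ is constant and that
$[Z_i]/d\to\gamma_i$. By semicontinuity, $q_{D_i}(\gamma_i)\geq\epsilon$.
Let $C_i'$ be the residual scheme, defined by $\cI_C:\cI_{D_i}$. We obtain
$\cC^i$ from $\cC^{i-1}$ by replacing $C$ with $C'_i$, or by omitting $C$
if $C_i'$ is not a curve. The exact sequence
$$
0\to\cO_{C_i'}(-D_i)\to\cO_C\to\cO_{Z_i}\to0
$$
shows that after $\ell$ steps
\begin{equation}\label{residual}
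e(\cC)\leq\sum_{i=1}^\ell\big(e(Z_i)+2D_i\cdot C_i'\big)+e(\cC^\ell).
\end{equation}
By Lemma \ref{sharpnoether} and \eqref{hodge} we have
$e(Z_i)\leq q_{D_i}([Z_i])+O(d)$. Divide \eqref{residual} by $d^2$, and
apply \eqref{Ebound} to $\cC^\ell$. In the limit,
$$
c(\beta_*)\leq\sum q_{D_i}(\gamma_i)+c\Big(\beta_*-\sum\gamma_i\Big).
$$
As $c$ is superadditive, this forces
$c(\sum\gamma_i)\leq\sum q_{D_i}(\gamma_i)$, and so $\ell\leq\rho$ by
\eqref{gain}. Therefore the process stops.

\smallskip
{\bf Step 2.} When the process has stopped, the same limit gives
$c(\beta_*)\leq\sum q_{D_i}(\gamma_i)$. So $(D_i,\gamma_i)$ is optimal.
By Proposition \ref{pair} the $D_i$ are distinct, and $D=\sum D_i$
belongs to an extremal pair $(D,B)$. Since $B$ is ample, the same
proposition gives $\gamma_i=D_i\cdot B$ and $\sum\gamma_i=\beta_*$. Hence
$$
\delta=\beta-\sum[Z_i]\in\NE\quad\text{has degree}\quad
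d'=H\cdot\delta=o(d).
$$
We can write $[Z_i]=D_i\cdot B_i$ with $B_i/d\to B$. For large $k$ the
$B_i$ are ample, so $D_i\cdot Z_j=D_i\cdot D_j\cdot B_j\geq0$ when
$i\neq j$. The class $[C_i']$ is the sum of some of the $[Z_j]$ with
$j>i$ and of the classes of some members of $\cC^\ell$. Moreover
$[\cC^\ell]\preceq\delta$, so that $e(\cC^\ell)\leq d'^2$. Set
$N_j=D_j+2\sum_{i<j}D_i$. From \eqref{residual} and Lemma
\ref{sharpnoether} we get
$$
e(\cC)\leq\sum_jD_j\cdot B_j\cdot(B_j+N_j+K_X)+O(1+d'^2).
$$
Write $\beta-\delta=D\cdot B'$ and $b_j=B_j-B'$. Then
$\sum D_j\cdot b_j=0$. Since $\sum D_j\cdot N_j=D^2$, the last inequality
becomes
\begin{equation}\label{expand}
e(\cC)\leq Q_D(\beta-\delta)+\sum_jD_j\cdot b_j\cdot(b_j+N_j)+O(1+d'^2).
\end{equation}

\smallskip
{\bf Step 3.} We claim that the sum in \eqref{expand} is bounded above.
Let $W_j$ be the quotient of $N^1(X)$ by the kernel of
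$x\mapsto D_j\cdot x$. The form $\sum D_j\cdot x_j^2$ is non degenerate on
$W=\bigoplus W_j$. By Lemma \ref{regular} it is non degenerate also on
the diagonal image of $N^1(X)$. Hence it is non degenerate on the
orthogonal complement of this image, which is
$$
W_0=\Big\{(x_j)\,:\,\sum D_j\cdot x_j=0\Big\}.
$$
For $(x_j)\in W_0$ and $t$ small, the classes $B+tx_j$ are ample, and
$\sum D_j\cdot(B+tx_j)=\beta_*$. Therefore
$$
c(\beta_*)\geq\sum D_j\cdot(B+tx_j)^2=c(\beta_*)+t^2\sum D_j\cdot x_j^2.
$$
So the form is negative definite on $W_0$. Since $(b_j)\in W_0$ and the
classes $N_j$ are fixed, the claim follows.

Finally, write $\beta=D\cdot B''$. We have
$Q_D(\beta-\delta)=Q_D(\beta)-2B''\cdot\delta+O(1+d'^2)$, and $B''/d$
tends to the ample class $B$. As $d'=o(d)$, there is $\eta>0$ such that,
for large $k$,
\begin{equation}\label{loss}
e(\cC)\leq Q_D(\beta)+O(1)-\eta\,d\,d'.
\end{equation}
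This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
We prove that, for suitable $U$ and $\kappa'$,
\begin{equation}\label{Ebound2}
E(\beta)\leq\max_{D\in\cD}Q_D(\beta)+\kappa'\quad\text{for all }\beta\in U.
\end{equation}
Otherwise there are classes $\beta_k$, of degree $d_k$, with
$\beta_k/d_k\to\beta_*$ and $E(\beta_k)>\max_{D\in\cD}Q_D(\beta_k)+k$.
Then $d_k\to\infty$ and $Q_D(\beta_k)/d_k^2\to c(\beta_*)$. This
contradicts Proposition \ref{sequence}.

As for the last assertion, take the lattice of the classes $\beta$ which,
for every $D\in\cD$, have the form $D\cdot B$ with $B$ a divisor. If $U$
is small and $\beta\in U$ has large degree, then $B$ is very ample. A
general member of $|B|$ cuts on $D$ a curve with $e=Q_D(\beta)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GV}]
For a fixed $\beta\in H_2(X,\mathbb Z)$ only finitely many
$\GV_{g,\beta}$ are nonzero \cite{DIW}. By the correspondence proved in
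\cite{Pardon}, they are related to the invariants $P_{\chi,\beta}$ of
stable pairs \cite{PT} by
$$
\log\Big(1+\sum_{\chi,\,\beta\neq0}P_{\chi,\beta}\,z^\chi v^\beta\Big)=
\sum_{\substack{g\geq0,\ \beta\neq0\\ r\geq1}}\GV_{g,\beta}
\frac{(-1)^{g-1}}{r}\Big((-z)^{\frac r2}-(-z)^{-\frac r2}\Big)^{2g-2}v^{r\beta}.
$$
If $\cO_X\to\cF$ is a stable pair with image $\cO_C$, then
$-2\chi(\cF)\leq e(C)$. So every monomial $z^\chi v^\beta$ on the left
satisfies $-2\chi\leq E(\beta)$. We claim that
$$
\GV_{g,\beta}\neq0\quad\implies\quad 2g-2\leq E(\beta).
$$
We argue by induction on the degree. The monomials $z^\chi v^\beta$ coming
from the terms with $r\geq2$ satisfy
$-2\chi\leq rE(\beta/r)\leq E(\beta)$. If $g$ is the largest genus with
$\GV_{g,\beta}\neq0$, the terms with $r=1$ begin with
$\GV_{g,\beta}\,z^{1-g}v^\beta$. This proves the claim. Now 1) and 2)
follow from \eqref{Ebound} and \eqref{Ebound2}.

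\smallskip
We turn to 3). Let $\beta\in U$ be the class of a $1$-cycle, and let $\cC$
be a collection with $[\cC]\preceq\beta$ and $e(\cC)\geq Q_D(\beta)$. If
$U$ is small and the degree is large, then $\cC$ consists of a single
curve $C$, and $[C\cap D']=\beta$ for some $D'\in|D|$. Indeed, apply the
proof of Proposition \ref{sequence} to a sequence of counterexamples. We
have $\ell=1$, because the members of $|D|$ are integral, and
\eqref{loss} forces the integer $d'$ to vanish for large $k$.

Let $Z$ be the Weil divisor on $D'$ underlying $C\cap D'$. Then
$e(C)\leq e(Z)$, with equality only if $C=Z$. Let $f:S'\to D'$ be the
minimal resolution, and let $\cO_{S'}(-M)$ be the divisorial part of
$\cI_Z\cO_{S'}$. Then $f_*\cO_{S'}(-M)=\cI_{Z/D'}$. Since $-M$ is $f$-nef
and $K_{S'}=f^*D$, we also have $R^1f_*\cO_{S'}(-M)=0$. Write
$\beta=D\cdot B$. The class $M-f^*B$ is orthogonal to $f^*N^1(X)$. By
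Riemann--Roch and the Hodge Index Theorem,
$$
e(Z)=M\cdot(M+K_{S'})=Q_D(\beta)+(M-f^*B)^2\leq Q_D(\beta).
$$
So $E(\beta)\leq Q_D(\beta)$, which gives the vanishing.

Assume now that $B$ is a divisor, and let $2g-2=Q_D(\beta)$. Equality
above means $M\sim f^*B$, because $S'$ is simply connected. Therefore the
only collections of class $\beta$ with $e=2g-2$ are the single curves
$C\in|\cO_{D'}(B)|$. Moreover, for $r\geq2$ and large degree,
\eqref{Ebound} gives $rE(\beta/r)<Q_D(\beta)$. It follows that
$\GV_{g,\beta}=P_{1-g,\beta}$, and that the moduli space of these stable
pairs is the Hilbert scheme of the curves $C$. Since the degree is large,
$C$ determines $D'$, and $B$ and $B-D$ are ample. By Kodaira's theorem,
$H^1(\cO_{D'}(B))=0$ and $H^i(\cO_{D'}(D-B))=0$ for $i\leq1$. So the
moduli space is the bijective image of a $\mathbb P^{h'-1}$-bundle over
$|D|=\mathbb P^{h-1}$. As $H^1(\cO_X)=H^1(\cO_{D'})=0$, its tangent space
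at $C$ has dimension at most
$$
h^0(\cO_C(B))+h^0(\cO_C(D))=(h'-1)+(h-1).
$$
Hence it is smooth, and $P_{1-g,\beta}$ is its signed Euler
characteristic $(-1)^{h+h'}hh'$.
\end{proof}

\begin{remark}\label{final}
$(i)$ Let us prove \eqref{X18}. We have
$\operatorname{Pic}X=\mathbb ZP\oplus\mathbb ZV$, with $P^3=9$,
$P^2\cdot V=-3$, $P\cdot V^2=1$ and $V^3=0$. Restricting to a fibre and to
$P$, one sees that every effective class is a nonnegative combination of
$P$ and $V$. So, by Proposition \ref{pair}, in \eqref{defc} it suffices to
take $S=P$, $V$ or $P+V$. A nef class has the form $B=x(P+3V)+yV$, with
$x,y\geq0$. In the coordinates $(d_B,d_E)$,
$$
B\cdot P=(y,0),\quad B^2\cdot P=y^2,\qquad
B\cdot V=(x,3x+y),\quad B^2\cdot V=3x^2+2xy.
$$
For $S=P$ the maximum is $d_B^2$. For $S=V$ it is $d_E^2/3$ if
$d_E\leq3d_B$, and $2d_Bd_E-3d_B^2$ otherwise. For $S=P+V$ we maximize the
strictly convex function $(x+y)^2+2x^2$ on the polygon $x+y\leq d_B$,
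$3x+y\leq d_E$. The only new value occurs for $d_B<d_E<3d_B$, at the
vertex $x=\frac12(d_E-d_B)$, $y=\frac12(3d_B-d_E)$. Comparing these
values we get \eqref{X18}. In the interior of the second and of the third
chamber the maximizing $B$ is unique and ample. So these classes are
regular, with
$$
Q_{P+V}(\beta)=c(\beta)+d_E-2d_B\quad\text{and}\quad
Q_V(\beta)=c(\beta)+d_B
$$
respectively.

\smallskip
$(ii)$ The members of $|V|$ are the Weierstrass surfaces over the lines of
$\mathbb P^2$. They are minimal, because a general plane curve of degree
$18$ has no line with contact of order $6$. So Corollary \ref{GV}, 3),
applies in the third chamber. It gives
$$
g=d_Bd_E-\tfrac12(3d_B^2-d_B)+1,\quad h=3,\quad
h'=d_Bd_E-\tfrac12(3d_B^2+d_B)+3.
$$
Compare with the geometric computations of Huang, Katz and Klemm
\cite{HKK}.

\smallskip
$(iii)$ A single polarization does not suffice, even if it is chosen
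according to $\beta$. Among the curves of given degree with respect to an
ample class $A$, the quadratic term of $2p_a$ reaches
$(A\cdot\beta)^2/\min_SA^2\cdot S$. For $(d_B,d_E)=(1,2)$ the infimum of
this number over all $A$ is $25/9$, whereas $c(\beta)=3/2$.

\smallskip
$(iv)$ We do not know the second term of the maximal genus along a ray
which is not regular. There the class $\beta-B\cdot S$ may be nonzero, and
Lemma \ref{thick} realizes it only at a cost $O(d^{3/2})$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFKPS} S. Alexandrov, S. Feyzbakhsh, A. Klemm, B. Pioline, T.
Schimannek, {\it Quantum geometry, stability and modularity}, Commun.
Number Theory Phys. 18 (2024).

\bibitem{CP} M. Chardin, P. Philippon, {\it R\'egularit\'e et
interpolation}, J. Algebraic Geom. 8 (1999).

\bibitem{CCD} L. Chiantini, C. Ciliberto, V. Di Gennaro, {\it The genus of
projective curves}, Duke Math. J. 70 (1993).

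\bibitem{DRS} V. Di Gennaro, A. Rapagnetta, P. Sabatino, {\it On the genus
of a curve in a projective 3-fold}, arXiv:2601.17852.

\bibitem{DRS2} V. Di Gennaro, A. Rapagnetta, P. Sabatino, {\it The genus of
a curve on Calabi--Yau threefolds}, arXiv:2610.25065.

\bibitem{DIW} A. Doan, E.-N. Ionel, T. Walpuski, {\it The Gopakumar--Vafa
finiteness conjecture}, arXiv:2103.08221.

\bibitem{EL} L. Ein, R. Lazarsfeld, {\it A geometric effective
Nullstellensatz}, Invent. Math. 137 (1999).

\bibitem{GP} L. Gruson, C. Peskine, {\it Genre des courbes de l'espace
projectif}, Lecture Notes in Math. 687, Springer, 1978.

\bibitem{Harris} J. Harris (with the collaboration of D. Eisenbud), {\it
Curves in projective space}, Presses de l'Universit\'e de Montr\'eal, 1982.

\bibitem{HKK} M.-x. Huang, S. Katz, A. Klemm, {\it Topological string on
elliptic CY 3-folds and the ring of Jacobi forms}, arXiv:1501.04891.

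\bibitem{KKV} S. Katz, A. Klemm, C. Vafa, {\it M-theory, topological
strings and spinning black holes}, Adv. Theor. Math. Phys. 3 (1999).

\bibitem{Laz} R. Lazarsfeld, {\it Positivity in algebraic geometry I, II},
Springer, 2004.

\bibitem{Leh} B. Lehmann, {\it Asymptotic behavior of the dimension of the
Chow variety}, arXiv:1309.0880.

\bibitem{LX} B. Lehmann, J. Xiao, {\it Convexity and Zariski decomposition
structure}, Geom. Funct. Anal. 26 (2016).

\bibitem{LLPZ} C. Li, Z. Liu, A. Perry, X. Zhao, {\it Generalized
Bogomolov--Gieseker inequalities via Frobenius}, arXiv:2610.18595.

\bibitem{Liu} Z. Liu, {\it Castelnuovo bound for curves in projective
3-folds}, arXiv:2407.20161.

\bibitem{LR} Z. Liu, Y. Ruan, {\it Castelnuovo bound and higher genus
Gromov--Witten invariants of quintic 3-folds}, arXiv:2210.13411.

\bibitem{PT} R. Pandharipande, R. P. Thomas, {\it Curve counting via stable
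pairs in the derived category}, Invent. Math. 178 (2009).

\bibitem{Pardon} J. Pardon, {\it Universally counting curves in Calabi--Yau
threefolds}, arXiv:2308.02948.

\end{thebibliography}

\end{document}
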